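\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\co}{\mathcal O}
\newcommand{\cl}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\me}{\mathfrak m}
\newcommand{\Xp}{\mathfrak X_+}
\newcommand{\ap}{\alpha}
\newcommand{\lb}{\lambda}
\newcommand{\esi}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vbt}{V_{\bar\theta}}
\newcommand{\oD}{\overline D}
\newcommand{\Or}{\mathsf O}
\newcommand{\oO}{\overline{\mathsf O}}
\newcommand{\bU}{\boldsymbol U}
\newcommand{\bw}{\mathbf w}
\newcommand{\bv}{\mathbf v}
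\newcommand{\bz}{\mathbf z}
\newcommand{\tG}{\widetilde G}
\newcommand{\tB}{\widetilde B}
\newcommand{\GR}[2]{\mathbf{#1}_{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Submodules of the little adjoint module]
{Cohomology of line bundles and generalised Kostka-Foulkes polynomials for all
$B$-submodules of the little adjoint module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

\noindent
Let $G$ be a simply connected simple algebraic group, $B$ a Borel subgroup, and $N$ a
$B$-stable subspace of a $G$-module. Every weight $\mu$ gives a line bundle $\co(\mu)$ on
$G\times_B N$, whose cohomology we denote by $H^i(N,\mu)$. Suppose for the moment that the
characteristic is zero and that the multiset $\Psi$ of weights of $N$ lies in an open
half-space. Panyushev \cite{P} introduced the {\it generalised Kostka-Foulkes polynomials}
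\[
 \me^\mu_{\lb,\Psi}(q)=\sum_{w\in W}(-1)^{\ell(w)}\,
 \mathcal P_{\Psi,q}\bigl(w(\lb+\rho)-\mu-\rho\bigr),\qquad
 \sum_\nu\mathcal P_{\Psi,q}(\nu)e^\nu=\prod_{\gamma\in\Psi}\frac1{1-qe^\gamma},
\]
and showed that they compute the graded Euler characteristic of $\co(\mu)$. Their
coefficients are therefore non-negative as soon as $H^i(N,\mu)=0$ for $i\ge1$.

Two kinds of vanishing theorem are proved in \cite{P}. The first applies to any $N$, but
requires $\mu+\rho-|\Psi|$ to be dominant, where $|\Psi|$ is the sum of the elements of
$\Psi$ (see \cite[Theorem\,3.1]{P}, which also has parabolic variants). The second is an
exact criterion for a single subspace. Assume that there are two root lengths, and let
$\vbt$ be the {\it little adjoint module}, whose nonzero weights are the short roots. Let
$\vbt^+$ be the sum of its positive weight spaces. If $\mu$ is dominant with respect to the
long roots, then the higher cohomology of $\co(\mu)$ on $G\times_B\vbt^+$ vanishes exactly
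when $(\mu,\ap^\vee)\ge-1$ for all short positive roots $\ap$ \cite[Theorem\,4.10]{P}. This
parallels Broer's theorem on the cotangent bundle of $G/B$ \cite{Bro}, and it was recently
used by Li \cite{Li} to prove the conjecture of \cite{P} on jump polynomials. For the other
$B$-submodules of $\vbt$ (cf.\ \cite{P04}), the only general results known to us are the
first bound and the case $\mu=0$, $N\supset\vbt^+$ noted in \cite[Remark\,4.4]{P}. The
coordinates of $|\Psi|$ can be as large as a multiple of the rank, so the first bound may
miss a wide strip of the dominant chamber.

Our aim is to remove the restrictions on the subspace and on the ground field. We prove
(Theorem~\ref{thm:main}) that
\begin{quote}
{\it in any characteristic, $H^i(N,\mu)=0$ for every $B$-submodule $N\subset\vbt$, every
dominant weight $\mu$, and all $i\ge1$.}
\end{quote}
The weights of $N$ need not lie in a half-space. It follows that all generalised
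Kostka-Foulkes polynomials arising from $\vbt$ have non-negative coefficients for dominant
$\mu$, and that the criterion of \cite[Theorem\,4.10]{P} holds in every characteristic, bad
primes included.

The closest earlier results concern the adjoint module of $GL_n$. For $B$-stable subspaces
of strictly upper triangular matrices, vanishing for dominant $\mu$ was conjectured by Chen
and Haiman and proved by S.~Kato \cite{Ka}, who also comments on positive characteristic.
Non-negativity had been established before by Blasiak, Morse and Pun \cite{BMP}. Both works
rely on affine Demazure modules. For subspaces containing the Borel subalgebra, Brosnan,
Hong and Lee \cite{BHL} proved vanishing on the fibres of $GL_n\times_BN\to\mathfrak{gl}_n$
over regular semisimple elements. The symplectic case of our theorem implies vanishing for
{\sl all\/} $B$-submodules of $\mathfrak{gl}_n$, and on all fibres of the expected
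dimension, see Section~\ref{sect:misc}.

The proof starts with a vanishing theorem for vector bundles on Bott-Samelson varieties
(Theorem~\ref{thm:split}), which uses the Frobenius splitting method of Mehta and Ramanathan
\cite{MR}. Types $\GR Bn$, $\GR F4$ and $\GR G2$ follow from it rather quickly. The main
case is $\GR Cn$. Here we embed the flag variety of $Sp_{2n}$ in that of $GL_{2n}$ and use a
theorem of Brion \cite{Bri} to degenerate it to a union of $n!$ Schubert varieties. This
union can be filtered so that boundary conditions occur along only one of the two factors of
$GL_n\times GL_n\subset GL_{2n}$, and we are free to choose the factor. We show that for
every $N$ one of the two choices works. The idea of imposing boundary conditions on one
factor only is suggested by van der Kallen's duality for $B$-modules \cite{vdK} and by the
filtrations of Feigin, Khoroshkin and Makedonskyi for staircase matrices \cite{FKM}.
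Obtaining a staircase from a triangle by Demazure operators is an idea of Lascoux \cite{La}.

In characteristic zero, our theorem settles the vanishing problem for every $N\subset\vbt$
and every $\mu$ such that $\mu+\rho$ is regular. We do not obtain a criterion for singular
$\mu+\rho$. Example~\ref{ex:wall} shows that the inequalities $(\mu,\ap^\vee)\ge-1$ are not
sufficient for general $N$.

\section{Notation}\label{sect:notation}

The ground field $\kk$ is algebraically closed. The group $G$ is either simple and simply
connected or a general linear group. We fix a maximal torus $T\subset B$ and regard the
roots of $B$ as positive.

\begin{itemize}
\item $\Delta\supset\Delta^+\supset\Pi$ are the sets of all, positive, and simple roots. The
subscript $s$ selects the short ones.
\item $\Xp$ is the set of dominant weights, and $\rho$ is a weight with $(\rho,\ap^\vee)=1$
for all $\ap\in\Pi$. Simple roots $\ap_i$ and fundamental weights $\vp_i$ are numbered as in
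Bourbaki.
\item $W$ is the Weyl group with its Bruhat order, and
$\mathsf N(w)=\{\beta\in\Delta^+\mid w\beta\notin\Delta^+\}$.
\item If $t=s_\ap$ is a simple reflection, then $P_t=P_\ap$ is the corresponding minimal
parabolic subgroup, and $\ap_t=\ap$.
\item $X_w\subset G/B$ is the Schubert variety of $w$, and $\partial X_w=\bigcup_{y<w}X_y$.
\end{itemize}

For a $B$-module $M$, let $\cl(M)$ be the sheaf of sections of $G\times_BM\to G/B$. We put
$M(\mu)=M\otimes\kk_{-\mu}$ and $\co(\mu)=\cl(\kk_{-\mu})$, so that $\co(\mu)$ is globally
generated for $\mu\in\Xp$. The same symbols are used for pull-backs. (In \cite{P}, the sheaf
$\co(\mu)$ is written $\cl(\mu)^\star$.) If $N$ is a finite-dimensional $B$-module, then
$|N|$ is the sum of its weights, $\kk[N]=\bigoplus_j\mathcal S^j(N^*)$, and
\[
 H^i(N,\mu)=H^i(G\times_BN,\co(\mu))=H^i\bigl(G/B,\cl(\kk[N](\mu))\bigr).
\]
For a submodule $N'\subset N$ with $N/N'\simeq\kk_\gamma$, there is an exact sequence
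\begin{equation}\label{eq:hyp}
 0\to\kk[N](\gamma)\to\kk[N]\to\kk[N']\to0,
\end{equation}
in which the first map raises degrees by one.

If $\Delta$ has two root lengths, then $\bar\theta$ is the short dominant root and $\vbt$ is
the Weyl module with highest weight $\bar\theta$. It is simple in characteristic zero. Our
general references are \cite{BK} and \cite{J}.

\section{Admissible modules and their first properties}\label{sect:adm}

\subsection{Demazure functors}
We work in the bounded derived category of rational $B$-modules. An {\it extension\/} of two
complexes is the middle term of a distinguished triangle. For a closed reduced $B$-stable
subset $Y\subset G/B$ and for $w\in W$, set
\[
 D_YM=R\Gamma(Y,\cl(M)),\qquad D_w=D_{X_w},\qquad
 \oD_wM=R\Gamma(X_w,\cI_{\partial X_w}\otimes\cl(M)),
\]
where $\cI$ denotes the ideal sheaf. For a simple reflection $t=s_\ap$, there is a triangle
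$\oD_tM\to D_tM\to M$. Both $D_t$ and $\oD_t$ commute with tensoring by a $P_t$-module.
Hence, if $M$ is a $P_t$-module, the cohomology of $\mathbb P^1$ gives
\begin{equation}\label{eq:P1}
\begin{gathered}
 D_tM=M,\qquad \oD_tM=0,\qquad D_t(M(-\ap))=M[-1],\\
 D_t(M(\gamma))=0\quad\text{if }(\gamma,\ap^\vee)=-1 .
\end{gathered}
\end{equation}

A {\it word\/} is a sequence $\bw=(t_1,\dots,t_l)$ of simple reflections, possibly empty and
not necessarily reduced. For a $B$-variety $C$, put
\[
 \bw\ast C=P_{t_1}\times_B\dots\times_BP_{t_l}\times_BC .
\]
The Bott-Samelson variety is $Z_\bw=\bw\ast\{pt\}$. It contains the divisors
$\partial_j=\{[g_1,\dots,g_l]\mid g_j\in B\}$, which meet transversally in one point. The
projection $\pi$ that forgets the last letter satisfies
\begin{equation}\label{eq:push}
 R\pi_*\cl(M)=\cl(D_{t_l}M),\qquad
 R\pi_*\bigl(\cl(M)\otimes\co(-\partial_l)\bigr)=\cl(\oD_{t_l}M).
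\end{equation}
Write $D_\bw=D_{t_1}\cdots D_{t_l}$. We need two standard facts \cite[Chapters\,2,\,3]{BK}.
First, scheme-theoretic intersections of unions of Schubert varieties are reduced. Second,
if $X_w$ is the image of $Z_\bw$ in $G/B$, then the derived direct image of $\co_{Z_\bw}$ is
$\co_{X_w}$, and so $D_\bw=D_w$. The next lemma is also essentially known, cf.\ \cite{vdK}.

\begin{lm}\label{lm:dem}
Let $t$ be a simple reflection.
\begin{itemize}
\item[\sf (i)] $D_tD_Y=D_{P_tY}$, compatibly with restriction to smaller $Y$.
\item[\sf (ii)] If $ty>y$, then $\oD_{ty}=\oD_t\oD_y$.
\item[\sf (iii)] If $y$ and the letters of $\bz$ lie in a standard parabolic subgroup
$W'\subset W$, then $\oD_yD_\bz M$ is an iterated extension of complexes $\oD_xM$ with
$x\in W'$.
\item[\sf (iv)] If $y$ and $z$ lie in standard parabolic subgroups with mutually orthogonal
roots, then $\oD_yD_z=D_z\oD_y$. This functor takes $M$ to the cohomology of
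$\cI_{\partial X_y\times X_z}\otimes\cl(M)$ on $X_{yz}=X_y\times X_z$.
\end{itemize}
\end{lm}
\begin{proof}
(i) The map $P_t\times_BY\to P_tY$ gives a natural morphism $D_{P_tY}\to D_tD_Y$, which is
an isomorphism for irreducible $Y$. We have $X_x\subset P_tY$ if and only if
$X_{\min(x,tx)}\subset Y$. Hence $P_t(Y\cap Y')=P_tY\cap P_tY'$, and the general case
follows by induction from the Mayer-Vietoris sequence.

(ii) The same description of $P_tY$ shows that $\partial X_{ty}=X_y\cup P_t\partial X_y$ and
$X_y\cap P_t\partial X_y=\partial X_y$. So the ideal of $P_t\partial X_y$ in $X_{ty}$ maps
onto the ideal of $\partial X_y$ in $X_y$, with kernel $\cI_{\partial X_{ty}}$. By (i), this
yields a triangle $\oD_{ty}M\to D_t\oD_yM\to\oD_yM$, whose second arrow is the evaluation
map.

(iii) Since $D_tM$ is a complex of $P_t$-modules, $\oD_tD_t=0$. By (ii), $\oD_yD_tM$ is
therefore zero if $yt<y$, and is an extension of $\oD_{yt}M$ and $\oD_yM$ if $yt>y$. Now use
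induction on the length of $\bz$.

(iv) The description of $D_z\oD_y$ follows from (i). By (ii), it is enough to check the
commutation when $y$ and $z$ are simple reflections. In that case it follows from
\eqref{eq:push}, because $Z_{(y,z)}=X_{yz}=Z_{(z,y)}$.
\end{proof}

\subsection{Admissibility}
\begin{df}
A complex $M$ of $B$-modules is {\it admissible\/} if $H^i(Z_\bw,\cE\otimes\cl(M))=0$ for
all $i\ge1$, all words $\bw$, and all globally generated line bundles $\cE$ on $Z_\bw$.
\end{df}

Admissibility is preserved by extensions, by passing to direct summands, by the twists
$M\mapsto M(\mu)$ with $\mu\in\Xp$, and, in view of \eqref{eq:push}, by the functors $D_w$.
The empty word shows that an admissible complex has no cohomology in positive degrees. A
reduced word for the longest element shows that, if $\kk[N]$ is admissible, then
$H^i(N,\mu)=0$ for $i\ge1$ and $\mu\in\Xp$.

\begin{lm}\label{lm:codim1}
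Let $N'\subset N$ be finite-dimensional $B$-modules with $N/N'\simeq\kk_\gamma$. If
$\kk[N']$ is admissible, then so is $\kk[N]$ in each of the following cases:
\begin{itemize}
\item[\sf (a)] $\gamma=0$;
\item[\sf (b)] $N$ is a $P_\ap$-module and $(\gamma,\ap^\vee)=-1$;
\item[\sf (c)] $N$ is a $P_\ap$-module, $\gamma=-\ap$, and some $B$-invariant linear form on
$N'$ has no $B$-invariant linear extension to $N$.
\end{itemize}
Moreover, in case {\sf (a)} and for any $\mu$, the groups $H^i(N,\mu)$ vanish for all
$i\ge1$ if and only if the groups $H^i(N',\mu)$ do.
\end{lm}
\begin{proof}
Both assertions about (a) follow from \eqref{eq:hyp} and induction on the degree. In case
(b), \eqref{eq:hyp} and \eqref{eq:P1} give $D_{s_\ap}\kk[N']=\kk[N]$. In case (c), they show
that $D_{s_\ap}\kk[N']$ is a module and that there is an exact sequence of $\kk[N]$-modules
\[
 0\to\kk[N]\to D_{s_\ap}\kk[N']\to\kk[N]\to0,
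\]
in which the second map lowers degrees by one. The given linear form defines a
$P_\ap$-invariant element $f$ of degree one in the middle term. By assumption, $f$ does not
come from $N^*$, so it maps to a nonzero constant. Hence
$D_{s_\ap}\kk[N']=\kk[N]\oplus\kk[N]f$ as a $B$-module.
\end{proof}

\section{Cohomology of line bundles for submodules of the little adjoint module}
\label{sect:main}

\subsection{Statement of main results}
\begin{thm}\label{thm:main}
Let $G$ be of type $\GR Bn$, $\GR Cn$ $(n\ge2)$, $\GR F4$ or $\GR G2$, in any
characteristic. For every $B$-submodule $N\subset\vbt$ and every $\mu\in\Xp$,
\[
 H^i(G\times_BN,\co(\mu))=0\qquad\text{for all } i\ge1 .
\]
\end{thm}

The Euler characteristic formula \cite[Theorem\,3.8]{P} then gives the following.

\begin{cor}\label{cor:pos}
Let $\operatorname{char}\kk=0$, and let $\Psi$ be the set of weights of a $B$-submodule
$N\subset\vbt^+$. For $\lb,\mu\in\Xp$, the polynomial $\me^\mu_{\lb,\Psi}(q)$ is the graded
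multiplicity in $H^0(N,\mu)$ of the dual of the simple module with highest weight $\lb$. In
particular, its coefficients are non-negative.
\end{cor}

\begin{cor}\label{cor:crit}
Let the characteristic be arbitrary, and suppose that $(\mu,\ap^\vee)\ge0$ for all long
$\ap\in\Delta^+$. Then $H^i(\vbt^+,\mu)=0$ for all $i\ge1$ if and only if
$(\mu,\ap^\vee)\ge-1$ for all $\ap\in\Delta^+_s$.
\end{cor}
\begin{proof}
By semicontinuity, it suffices to know the necessity in characteristic zero, where it is
part of \cite[Theorem\,4.10]{P}. Conversely, let $\mu$ satisfy the inequalities. If $\mu$ is
dominant, Theorem~\ref{thm:main} applies. Otherwise $(\mu,\ap^\vee)=-1$ for some
$\ap\in\Pi_s$. The hyperplane $N'\subset\vbt^+$ with weights $\Delta^+_s\setminus\{\ap\}$ is
$P_\ap$-stable, so $H^i(N',\mu)=0$ for all $i\ge0$ by \eqref{eq:P1}. Now \eqref{eq:hyp}
gives $H^i(\vbt^+,\mu)\simeq H^i(\vbt^+,s_\ap\mu)$. The weight $s_\ap\mu$ satisfies the same
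hypotheses and is negative on fewer positive coroots, so induction applies.
\end{proof}

\subsection{A vanishing theorem on Bott-Samelson varieties}
In this subsection, $G$ is any of the groups allowed in Section~\ref{sect:notation}.

\begin{thm}\label{thm:split}
Let $\operatorname{char}\kk=p>0$, and let $N'\subset N$ be $B$-submodules of a
finite-dimensional $G$-module $V$. Assume that $\rho-|N'|\in\Xp$ and that
$N/N'\simeq\kk_{\gamma_1}\oplus\dots\oplus\kk_{\gamma_k}$ as a $B$-module, where $k\ge0$.
\begin{itemize}
\item[\sf (i)] The module $\kk[N]$ is admissible.
\item[\sf (ii)] Assume in addition that $\rho-|N|\in\Xp$. Let $\xi=\sum d_i\gamma_i$ with
integers $d_i\ge0$. Let $\bv$ be a word whose letters fix $\xi$, and let $x\in W$ satisfy
$(\xi,\beta^\vee)>0$ for all $\beta\in\mathsf N(x)$. Then $\oD_xD_\bv\kk[N]$ is admissible.
\end{itemize}
\end{thm}
\begin{proof}
Let $Z$ be the Bott-Samelson variety of an arbitrary word $(t_1,\dots,t_l)$, and let
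$\partial=\sum\partial_j$. Write $\co_j(\nu)$ for the pull-back of $\co(\nu)$ under the map
$[g_1,\dots,g_l]\mapsto g_1\cdots g_jB$. The following facts are standard
\cite[\S\S\,2.2,\,3.1]{BK}:
\begin{equation}\label{eq:BS}
 \omega_Z^{-1}\simeq\co(\partial)\otimes\co_l(\rho),\qquad
 \co_j(\nu)\simeq\co_{j-1}(t_j\nu)\otimes\co\bigl((\nu,\ap_{t_j}^\vee)\partial_j\bigr),
\end{equation}
and some combination of all the $\partial_j$ with positive coefficients is ample.

{\sl Step 1: a splitting.}
Let $\bU=(t_1,\dots,t_l)\ast N$. It is a vector bundle on $Z$ and a closed subvariety of
$Z\times V$. The kernel of $N\to\kk_{\gamma_i}$ defines a divisor $\Gamma_i\subset\bU$ with
$\co(\Gamma_i)\simeq\co_l(-\gamma_i)$. Put $\Gamma=\sum\Gamma_i$. As $\rho-|N'|$ is
dominant, $\co(\rho-|N'|)$ has a section on $G/B$ that does not vanish at the base point.
Let $\Theta\subset\bU$ be the divisor of its pull-back. Then
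\begin{equation}\label{eq:can}
 \co(\Gamma+\Theta)\simeq\co_l(\rho-|N|),\qquad
 \omega_{\bU}^{-1}\simeq\omega_Z^{-1}\otimes\co_l(-|N|)\simeq\co(\partial+\Gamma+\Theta).
\end{equation}
Choose linear forms $f_1,\dots,f_d$ on $V$ that restrict to a basis of $(N')^*$, and regard
them as functions on $\bU$. Let $\sigma$ be the section of $\omega_\bU^{-1}$ obtained by
multiplying the canonical section of $\co(\partial+\Gamma+\Theta)$ by $f_1\cdots f_d$.

The section $\sigma^{p-1}$ corresponds to a map $\phi\colon F_*\co_\bU\to\co_\bU$, where $F$
is the Frobenius morphism \cite[\S\,1.3]{BK}. In a local trivialisation of the bundle, the
coefficient of $\sigma$ is homogeneous of degree $k+d=\dim N$ along the fibres. Therefore
$\phi(1)$ has degree zero along the fibres. It is thus a regular function on $Z$, hence a
constant. At the origin of the fibre over $\bigcap\partial_j$, the functions $f_i$ and the
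local equations of the $\partial_j$ and $\Gamma_i$ form a system of coordinates, and
$\sigma$ is a unit times their product. So $\phi(1)\ne0$, and a multiple of $\phi$ splits
$\bU$.

This has two consequences \cite[\S\S\,1.2,\,1.4]{BK}. Since $\bU$ is projective over $V$,
ample line bundles on $\bU$ have no higher cohomology. Moreover, for $Q=p^e$ and any divisor
$S$ with
\begin{equation}\label{eq:range}
 0\le S\le(Q-1)(\partial+\Gamma+\Theta),
\end{equation}
the map $\co_\bU\to F^e_*\co_\bU(S)$ splits. Hence $H^i(\bU,\cF)$ embeds in
$H^i(\bU,\cF^Q\otimes\co(S))$ for every line bundle $\cF$. To prove that $\cF$ has no higher
cohomology, it is therefore enough to find $Q$ and $S$ as in \eqref{eq:range} such that
$\cF^Q\otimes\co(S)$ is the pull-back of an ample bundle on $Z$.

{\sl Step 2: proof of {\sf (i)}.}
If $\cE$ is a globally generated line bundle on $Z$, take $\cF=\cE$, and let $S$ be an ample
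positive combination of the $\partial_j$. This satisfies \eqref{eq:range} for large $Q$.

{\sl Step 3: proof of {\sf (ii)}.}
Let $\cE$ be a globally generated line bundle on some $Z_\bw$. Take for $(t_1,\dots,t_l)$
the concatenation of $\bw$, a reduced word for $x$, and $\bv$. Let $J$ be the set of
positions occupied by the word for $x$, and put $\partial_J=\sum_{j\in J}\partial_j$. By
\eqref{eq:push} and Lemma~\ref{lm:dem}(ii), we must show that
$\cF=\cE\otimes\co(-\partial_J)$ has no higher cohomology on $\bU$.

By \eqref{eq:BS}, $\co_l(\xi)\simeq\co(\sum n_j\partial_j)$, where
$n_j=(t_{j+1}\cdots t_l\,\xi,\ap_{t_j}^\vee)$. At the positions of $\bv$ we have $n_j=0$.
The numbers $n_j$ with $j\in J$ are the values $(\xi,\beta^\vee)$ for
$\beta\in\mathsf N(x)$, so they are positive. The divisor
\[
 R=\sum_jn_j\partial_j+\sum_id_i\Gamma_i
\]
is principal on $\bU$. Choose ample divisors $A_1$ on $Z$ and $A_2$ on $Z_\bw$ that are
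positive combinations of all the respective boundary divisors. For integers $b\gg a\gg0$,
put $A=A_1+bA_2-aR$. Then $\co(A)$ is the pull-back of an ample bundle on $Z$. The
coefficient of $\partial_j$ in $A$ is negative for $j\in J$ and positive for $j\notin J$,
and the coefficient of each $\Gamma_i$ is non-positive. Hence
\[
 S=A+Q\,\partial_J+(Q-1)(\Gamma+\Theta)
\]
satisfies \eqref{eq:range} for large $Q$. Finally, by \eqref{eq:can},
\[
 \cF^Q\otimes\co(S)\simeq\cE^Q\otimes\co(A)\otimes\co_l(\rho-|N|)^{Q-1}.
\]
This is the pull-back of an ample bundle, because $\rho-|N|$ is dominant.
\end{proof}

\subsection{Reduction to sets of short roots}\label{subs:red}
The standard $\mathbb Z$-form of $\vbt$ has a basis consisting of extremal weight vectors
$v_\gamma$ ($\gamma\in\Delta_s$) and of the vectors $h_\ap=e_\ap v_{-\ap}$ ($\ap\in\Pi_s$)
of weight zero. Here the $e_\ap$ are the Chevalley generators. Up to sign, the only other
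nonzero values of their divided powers on this basis are
\[
 e_\ap^{(k)}v_\gamma=v_{s_\ap\gamma}\quad\text{for }k=-(\gamma,\ap^\vee)>0,\qquad
 e_\beta h_\ap=(\ap,\beta^\vee)v_\beta\quad\text{for }\ap,\beta\in\Pi_s .
\]
Thus, in any characteristic, the set $\Psi$ of nonzero weights of a $B$-submodule
$N\subset\vbt$ has the following properties:
\begin{itemize}
\item[\sf (S1)] if $\gamma\in\Psi$, $\ap\in\Pi$ and $(\gamma,\ap^\vee)<0$, then
$s_\ap\gamma\in\Psi$;
\item[\sf (S2)] if $\ap,\beta\in\Pi_s$ are adjacent and $-\ap\in\Psi$, then $\beta\in\Psi$.
\end{itemize}
Conversely, let $\Psi\subset\Delta_s$ satisfy (S1) and (S2). Then the vectors $v_\gamma$
with $\gamma\in\Psi$ and $h_\ap$ with $-\ap\in\Psi$ span a $B$-submodule $N_\Psi$, which is
defined over $\mathbb Z$. Any submodule $N$ with the same nonzero weights contains $N_\Psi$,
and $B$ acts trivially on $N/N_\Psi$.

By the last assertion of Lemma~\ref{lm:codim1}, the validity of Theorem~\ref{thm:main} for
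$N$ depends only on $\Psi$. Applying semicontinuity to each graded piece of $\kk[N_\Psi]$,
we see that characteristic zero follows from positive characteristic. {\sl Until the end of
Section~\ref{sect:sp}, we assume that $\operatorname{char}\kk>0$.}

\subsection{Proof of Theorem~\ref{thm:main} for $\GR Bn$, $\GR F4$ and $\GR G2$}
A subset $\Phi\subset\Delta^+_s$ satisfying (S1) will be called an {\it ideal}. Suppose that
$\Psi$ contains a negative root. By (S1), it contains $-\ap$ for some $\ap\in\Pi_s$. In the
present types $\#\Pi_s\le2$, so $\Psi$ contains $\Pi_s$ and hence $\Delta^+_s$. It follows
that $\Psi=\Delta_s\setminus(-\Phi)$ for an ideal $\Phi$.

Let $N^\Phi$ be the sum of all weight spaces of $\vbt$ whose weights are not in $-\Phi$. It
suffices to prove that $\kk[N_\Phi]$ and $\kk[N^\Phi]$ are admissible for every ideal
$\Phi$. Since $|N_\Phi|=|N^\Phi|=|\Phi|$, this holds by Theorem~\ref{thm:split}(i), with
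$k=0$, whenever $\rho-|\Phi|\in\Xp$. We call such ideals {\it small}.

In types $\GR Bn$ and $\GR G2$, the ideals form a chain, and $|\Phi|$ is zero or a
fundamental weight unless $\Phi=\Delta^+_s$. So all proper ideals are small. In type
$\GR F4$, we have $|\Delta^+_s\setminus\Pi_s|=\vp_2+\vp_3+\vp_4$. Thus
$\Delta^+_s\setminus\Pi_s$ is small in all three types, and Theorem~\ref{thm:split}(i)
applies to $N=\vbt^+$ and $N'=N_{\Delta^+_s\setminus\Pi_s}$. Together with
Lemma~\ref{lm:codim1}(a), this settles the case $\Phi=\Delta^+_s$.

Only type $\GR F4$ remains. In the basis of fundamental weights, its short positive roots
are
\[
\begin{array}{lll}
\beta_1=(0,0,-1,2)=\ap_4, & \beta_2=(0,-1,2,-1)=\ap_3, & \beta_3=(0,-1,1,1),\\
\beta_4=(-1,1,0,-1), & \beta_5=(-1,1,-1,1), & \beta_6=(1,0,0,-1),\\
\beta_7=(-1,0,1,0), & \beta_8=(1,0,-1,1), & \beta_9=(1,-1,1,0),\\
\beta_{10}=(0,1,-1,0), & \beta_{11}=(0,0,1,-1), & \beta_{12}=(0,0,0,1).
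\end{array}
\]
The ideals are the upper sets for the order on the indices generated by
\[
 1<3,\quad 2<3,4,\quad 3<5,\quad 4<5,6,\quad 5<7,8,\quad 6<8,\quad 7,8<9<10<11<12 .
\]
There are $21$ of them, and we denote an ideal by its minimal elements. Eight are small,
namely $\varnothing$, $\langle12\rangle$, $\langle11\rangle$, $\langle10\rangle$,
$\langle9\rangle$, $\langle7,8\rangle$, $\langle5,6\rangle$ and $\langle3,4\rangle$. One is
$\langle1,2\rangle=\Delta^+_s$. The other twelve are listed below.
\[
\begin{array}{c|c|cc|cc||c|c|cc|cc}
\Phi&|\Phi|&\gamma&\ap&\delta&\ap'&\Phi&|\Phi|&\gamma&\ap&\delta&\ap'\\ \hline
\langle7\rangle&0020&\beta_7&\ap_1&\beta_8&\ap_1&
\langle3\rangle&0013&\beta_3&\ap_2&\beta_6&\ap_1\\
\langle8\rangle&2001&\beta_8&\ap_3&\beta_7&\ap_3&
\langle3,6\rangle&1012&\beta_3&\ap_2&\beta_4&\ap_2\\
\langle6\rangle&3000&\beta_6&\ap_4&\beta_7&\ap_3&
\langle1\rangle&0005&\beta_1&\ap_3&\beta_6&\ap_1\\
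\langle6,7\rangle&2010&\beta_6&\ap_4&\beta_5&\ap_4&
\langle1,6\rangle&1004&\beta_1&\ap_3&\beta_4&\ap_2\\
\langle5\rangle&0102&\beta_5&\ap_1&\beta_6&\ap_1&
\langle1,4\rangle&0103&\beta_1&\ap_3&\beta_2&\ap_3\\
\langle4\rangle&0200&\beta_4&\ap_4&\beta_3&\ap_4&
\langle2\rangle&0030&\beta_2&\ap_4&\beta_1&\ap_4
\end{array}
\]
In each case, $\Phi\setminus\{\gamma\}$ and $\Phi\cup\{\delta\}$ are ideals, and $|\Phi|$ is
orthogonal to $\ap$ and $\ap'$. By (S1), the latter forces $\Phi$ to be stable under $s_\ap$
and $s_{\ap'}$. Hence $N_\Phi$ is $P_\ap$-stable and $N^\Phi$ is $P_{\ap'}$-stable.

We always have $(\gamma,\ap^\vee)=-1$. Apply Lemma~\ref{lm:codim1}(b) to
$N_{\Phi\setminus\{\gamma\}}\subset N_\Phi$. By ascending induction on $\#\Phi$, all the
modules $\kk[N_\Phi]$ are admissible.

For $N^\Phi$ we use descending induction and the submodule $N^{\Phi\cup\{\delta\}}$, with
quotient $\kk_{-\delta}$. Except for $\Phi=\langle1,4\rangle$ and $\Phi=\langle2\rangle$, we
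have $(-\delta,\ap'^\vee)=-1$, and Lemma~\ref{lm:codim1}(b) applies again. In the two
exceptional cases, $\delta=\ap'$ and the submodule is the sum of $\vbt^+$ and the zero
weight space. Take a linear form on it that vanishes on $\vbt^+$ but not on $h_{\ap'}$. This
form is $B$-invariant. Every $B$-invariant linear form on $N^\Phi$, however, vanishes on
$h_{\ap'}=e_{\ap'}v_{-\ap'}$. So Lemma~\ref{lm:codim1}(c) applies. \qed

\section{The symplectic group}\label{sect:sp}

Let $E$ be a vector space with basis $e_1,\dots,e_{2n}$, and put
$F_i=\langle e_1,\dots,e_i\rangle$. Let $\tG=GL(E)$, and let $\tB$ be the stabiliser of the
flag $(F_i)$. We realise $G=Sp_{2n}$ as the stabiliser of the bivector
$\eta_0=\sum_{i=1}^ne_i\wedge e_{2n+1-i}$, with $B=G\cap\tB$. {\sl In this section, Schubert
varieties, words, the functors $D$ and $\oD$, the weight $\rho$, and admissibility all refer
to $\tG$.} We write $\esi_i$ for the weight of $e_i$, $s_i$ for the transposition $(i,i+1)$,
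and $P_i$ for $P_{s_i}$. Let $W_1$ and $W_2$ be the permutation groups of the intervals
$[1,n]$ and $[n+1,2n]$.

\subsection{Orbits of bivectors}
The description of orbits below is classical, cf.\ \cite{RS}. We include the arguments,
since we need birationality in all characteristics.

A {\it matching\/} $m$ is a set of disjoint two-element subsets of $[1,2n]$, called
{\it arcs}. Let $m(i)$ be the partner of $i$, with $m(i)=0$ if $i$ is unmatched. Put
$\eta_m=\sum_{i<m(i)}e_i\wedge e_{m(i)}$ and $\Or_m=\tB\eta_m\subset\wedge^2E$.

Every $\tB$-orbit has this form. Indeed, given a nonzero bivector $\eta$, let $j$ be the
largest index occurring in it, and let $i$ be the largest index such that $e_i\wedge e_j$
occurs. A triangular change of $e_i$ and $e_j$ splits off the summand $e_i\wedge e_j$, and
we continue with the remaining indices. This also shows that the dense orbit corresponds to
$m_{\rm gen}=\{\{1,2\},\{3,4\},\dots\}$. Viewing bivectors as maps $E^*\to E$, we have
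\begin{equation}\label{eq:image}
 \eta_m(F_{j-1}^\perp)=\langle e_a\mid m(a)\ge j\rangle\qquad(j\ge1).
\end{equation}
In particular, different matchings give different orbits.

\begin{lm}\label{lm:step}
{\sf (i)} If $s_im=m$, then $\Or_m$ is $P_i$-stable. Otherwise, one of the matchings $m$ and
$s_im$ satisfies the hypothesis of {\sf (ii)}.

{\sf (ii)} If $m(i)<m(i+1)$, then $P_i\times_{\tB}\oO_{s_im}$ maps birationally onto
$\oO_m$.
\end{lm}
\begin{proof}
(i) We have $s_im=m$ exactly when $\{i,i+1\}$ is an arc or both indices are unmatched. Then
$\eta_m$ is fixed by the subgroup $SL_2\subset P_i$. In the remaining cases, $s_i$
interchanges the distinct values $m(i)$ and $m(i+1)$.

(ii) Put $m'=s_im$, $a=m(i)$, $b=m(i+1)$, and $e_0=0$. Then $a<b$ and $a,b\notin\{i,i+1\}$.
The substitution $e_{i+1}\mapsto e_{i+1}+\kappa e_i$ has the same effect on $\eta_{m'}$ as
one of the substitutions $e_b\mapsto e_b\pm\kappa e_a$. The latter lie in $\tB$ and commute
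with $s_i$. Hence $\tB s_i\tB\eta_{m'}=\Or_m$, and so $P_i\oO_{m'}=\oO_m$. By
\eqref{eq:image}, every $\eta\in\Or_{m'}$ satisfies
\[
 F_i=F_{i-1}+\bigl(F_{i+1}\cap\eta(F_{b-1}^\perp)\bigr).
\]
The group $P_i$ preserves $F_{i-1}$, $F_{i+1}$ and $F_{b-1}$. Thus, for $g\in P_i$, the same
formula expresses $gF_i$ rationally in terms of $g\eta$. This gives the inverse map.
\end{proof}

The passage from $m$ to $s_im$ in the situation of (ii) will be called a {\it step}. If a
sequence of steps leads from $m$ to $m'$, and $\bz$ is the word of their letters, then
$\bz\ast\oO_{m'}\to\oO_m$ is projective and birational. To {\it sort\/} an interval means to
make steps inside it until $m$ is weakly decreasing on it. The process terminates, because
each step lowers the dimension of the orbit.

The $\tB$-submodules $N\subset\wedge^2E$ are the spans of the vectors $e_i\wedge e_j$, where
the pairs $(i,j)$ with $i<j$ run over a lower set for the componentwise order. The maximal
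pairs are the {\it corners\/} of $N$. The {\it matching of\/} $N$ is that of its dense
orbit. It contains every corner as an arc, since the corresponding coordinate is a
semi-invariant function on $N$.

For $0\le c\le2n+1$, define
\[
 K_c=\langle e_i\wedge e_j\mid i<j,\ i+j\le c\rangle .
\]
Its matching $m_c$ consists of the arcs $\{i,c-i\}$ with $1\le i<c/2$: these are corners,
and they leave no room for other arcs. The coefficient of $\esi_i$ in $|K_c|$ is $c-i-1$ if
$2i\le c$, and $\max(c-i,0)$ otherwise. Consecutive coefficients differ by $0$ or $1$, so
$\rho-|K_c|$ is dominant. For $c\ge1$, the quotient $K_c/K_{c-1}$ is the direct sum of the
characters $\esi_i+\esi_{c-i}$ with $1\le i<c/2$. Therefore {\sl both parts of
Theorem~\ref{thm:split} apply to $K_{c-1}\subset K_c$.}

\begin{lm}\label{lm:summand}
Let $N$ and $K$ be $\tB$-submodules of $\wedge^2E$, with $\kk[K]$ admissible. Let $\bz$ be
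the word of a sequence of steps from the matching of $N$ to a matching $m'$. Suppose that
$\Or_{m'}\subset K$ and that the image of $\bz\ast K$ lies in $N$. Then $\kk[N]$ is a direct
summand of $D_\bz\kk[K]$. If $K=\oO_{m'}$, then $\kk[N]=D_\bz\kk[K]$.
\end{lm}
\begin{proof}
By admissibility, $D_\bz\kk[K]$ is the module $H^0(\bz\ast K,\co)$. The composition
\[
 \kk[N]\to H^0(\bz\ast K,\co)\to H^0(\bz\ast\oO_{m'},\co)
\]
of $\tB$-equivariant maps is bijective, because $\bz\ast\oO_{m'}\to N$ is projective and
birational and $N$ is normal.
\end{proof}

\subsection{A degeneration of the symplectic flag variety}
\begin{prop}\label{pr:degen}
Let $M$ be a graded $\tB$-module with finite-dimensional components, and let $k\in\{1,2\}$.
Suppose that $\oD_yM$ is admissible for all $y\in W_k$. Then $H^i(G/B,\cl(M(\mu)))=0$ for
all $i\ge1$ and all dominant weights $\mu$ of $G$.
\end{prop}
\begin{proof}
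{\sl Step 1: the class of $G/B$ in $\tG/\tB$.}
This class is known (cf.\ \cite{CJW}), and it is easily derived from Lemma~\ref{lm:step}.
The bivector $\eta_0$ defines a section of the bundle $\cl(\wedge^2E/K_{2n+1})$, of rank
$n(n-1)$. Its zeros are the self-orthogonal flags, that is, the points of $G/B$. The zero
scheme is the fibre of $\tG\times_{\tB}K_{2n+1}\to\wedge^2E$ over $\eta_0$. It is smooth of
codimension $n(n-1)$, since $\mathfrak{gl}(E)\eta_0=\wedge^2E$. So $[G/B]$ is the top Chern
class of this bundle.

Let $\ell(w)=n(n-1)$, and let $\bw$ be a reduced word for $w$. Using the section given by a
general bivector, we see that the intersection number $[G/B]\cdot[X_w]$ is the degree of the
map $\bw\ast K_{2n+1}\to\wedge^2E$. If this map is dominant, then each letter raises the
dimension of the image. By Lemma~\ref{lm:step}, the word $\bw$ then gives a sequence of
steps from $m_{\rm gen}$ to $m_{2n+1}$, and the degree is $1$. A step never interchanges the
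two ends of an arc. Hence, for some $\tau\in\mathfrak S_n$,
\[
 w(i)=2\tau(i)-1,\qquad w(2n+1-i)=2\tau(i)\qquad(1\le i\le n).
\]
Conversely, such a permutation has length $n(n-1)$, since any two arcs of $m_{2n+1}$
contribute two inversions. It takes $\eta_0$ to the dense orbit, so the map is dominant.

Thus $[G/B]$ is the sum of the $n!$ classes $[X_{w_0w}]$, where $w_0$ is the longest element
of $\mathfrak S_{2n}$. Define $u$ by $u(i)=2i$ and $u(n+i)=2i-1$ for $1\le i\le n$. It has
minimal length in $uW_1W_2$. Identify $W_1$ and $W_2$ with $\mathfrak S_n$. For $y$ in one
of these groups, let $y^\vee$ be the element of the other one given by
$y^\vee(i)=y(n+1-i)$. The map $y\mapsto y^\vee$ reverses the Bruhat order, and the formula
for the class becomes
\[
 [G/B]=\sum_{y\in W_k}[X_{uyy^\vee}].
\]

{\sl Step 2: degeneration.}
We use the following theorem of Brion, valid in any characteristic
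\cite[Theorem\,1 and \S\,4]{Bri}. If the class of an irreducible subvariety of a flag
variety is a sum of distinct Schubert classes, then there is a flat family over a smooth
curve in which one fibre is the reduced union of those Schubert varieties and the other
fibres are translates of the subvariety. We apply this to $G/B$ and
$X_0=\bigcup_yX_{uyy^\vee}$.

Write $\mu=(\mu_1\ge\dots\ge\mu_n\ge0)$. Lift it to the weight of $\tG$ given by
\[
 \tilde\mu=(0,\dots,0,-\mu_n,\dots,-\mu_1)\ \text{ if }k=1,\qquad
 \tilde\mu=(\mu_1,\dots,\mu_n,0,\dots,0)\ \text{ if }k=2 .
\]
This weight is dominant and $W_k$-invariant. The sheaf $\cl(M(\tilde\mu))$ is
$\tG$-equivariant, so its cohomology is the same on all translates of $G/B$. By
semicontinuity, applied to each graded piece, it suffices to prove that
$D_{X_0}(M(\tilde\mu))$ has no cohomology in positive degrees.

{\sl Step 3: filtration.}
By Lemma~\ref{lm:dem}(i), $D_{X_0}=D_uD_Y$, where $Y=\bigcup_{y\in W_k}X_y\times X_{y^\vee}$.
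Choose a total order on $W_k$ that refines the Bruhat order. Since $y\mapsto y^\vee$
reverses the Bruhat order, the component $X_y\times X_{y^\vee}$ meets the union of the
preceding ones exactly in $\partial X_y\times X_{y^\vee}$. By Lemma~\ref{lm:dem}(iv),
$D_{X_0}(M(\tilde\mu))$ is an iterated extension of the complexes
\[
 D_uD_{y^\vee}\oD_y\bigl(M(\tilde\mu)\bigr)=D_uD_{y^\vee}\bigl((\oD_yM)(\tilde\mu)\bigr),
 \qquad y\in W_k .
\]
The equality holds because $\tilde\mu$ is $W_k$-invariant. All these complexes are
admissible, and the assertion follows.
\end{proof}

\subsection{The choice between $W_1$ and $W_2$}
Let $N\subset\wedge^2E$ be a $\tB$-submodule. If $e_{n+1}\wedge e_{n+2}\notin N$, then
$N\subset F_n\wedge E$. If $e_{n+1}\wedge e_{n+2}\in N$, then $N\supset\wedge^2F_n$. So the
following proposition covers every $N$.

\begin{prop}\label{pr:choice}
{\sf (i)} If $N\subset F_n\wedge E$, then $\oD_y\kk[N]$ is admissible for all $y\in W_2$.

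{\sf (ii)} If $N\supset\wedge^2F_n$, then $\oD_y\kk[N]$ is admissible for all $y\in W_1$.
\end{prop}
\begin{proof}
(i) Every arc in the matching of $N$ has its smaller end in $[1,n]$. Sort $[1,n]$, with word
$\bz_1$. The smaller ends still lie in $[1,n]$, and they now form an interval $[1,k]$ with
$0\le k\le n$. Next sort $[k+1,2n]$, with word $\bz'$. The result is $m_c$, where $c=2k+1$.
By Lemma~\ref{lm:summand},
\[
 \kk[N]=D_{\bz_1}D_{\bz'}\kk[K_c].
\]
The permutation group $W'$ of $[k+1,2n]$ contains $W_2$. By Lemma~\ref{lm:dem}(iv) and
(iii), for $y\in W_2$ the complex $\oD_y\kk[N]=D_{\bz_1}\oD_yD_{\bz'}\kk[K_c]$ is an
iterated extension of complexes $D_{\bz_1}\oD_x\kk[K_c]$ with $x\in W'$. It remains to show
that $\oD_x\kk[K_c]$ is admissible.

The space $K_c$ is $P_i$-stable for $i>2k$. If $xs_i<x$ for such an $i$, then
$\oD_x\kk[K_c]=0$ by Lemma~\ref{lm:dem}(ii) and \eqref{eq:P1}. Otherwise $\mathsf N(x)$
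consists of roots $\esi_i-\esi_j$ with $k<i\le2k$ and $i<j$. The weight
\[
 \xi=\sum_{i=1}^ki\,(\esi_i+\esi_{c-i})
\]
has coordinates $k,k-1,\dots,1,0,\dots,0$ on $[k+1,2n]$, so it is positive on all these
roots. Theorem~\ref{thm:split}(ii), with $\bv$ empty, finishes the proof.

(ii) Starting from the matching of $N$, sort $[n+1,2n]$, with word $\bz_2$. Then there are
integers $h\ge n$ and $0\le r\le n$, with $h+r\le2n$, such that
\begin{itemize}
\item $[n+1,h]$ is the union of the arcs $\{j,\,n+h+1-j\}$;
\item the indices in $[h+1,h+r]$ have their partners in $[1,n]$;
\item the indices larger than $h+r$ are unmatched.
\end{itemize}
Now sort $[1,n]$, with word $\bz_1$, and call the result $m'$. The three properties persist.
Put $c=h+r+1$. The pairs $\{i,c-i\}$ with $1\le i\le r$ are arcs of $m'$, and the arcs not
yet mentioned lie in $[r+1,n]$. Consider the $\tB$-module
\[
 K=K_c+\langle e_i\wedge e_j\mid i<j\le h,\ i+j\le n+h+1\rangle\subset\wedge^2F_{c-1}.
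\]
It contains $\eta_{m'}$. For $a\in[r+1,n]$ and $b\ne a$, we have $e_a\wedge e_b\in K$ if and
only if $b\le h$. Hence
\begin{equation}\label{eq:stable}
 K\ \text{ is $P_i$-stable for }\ r<i<n .
\end{equation}
The arcs of $m'$ outside $[r+1,n]$ are corners of $K$. Therefore the matching $m''$ of $K$
agrees with $m'$ outside $[r+1,n]$.

We claim that $m''$ can be brought to $m_c$ by steps $s_i$ with $r<i<h$. Since
$K\supset K_c$, a general element of $K$ has rank at least $c-2$. So $m''$ leaves at most
one index of $[1,c-1]$ unmatched. If there is none, sorting $[r+1,h]$ gives $m_c$. If there
is one, it lies in $[r+1,n]$, and it must be $r+1$. Indeed, if it were $i+1$ with $r<i<n$,
then $P_iK\ne K$ by Lemma~\ref{lm:step}(ii), contrary to \eqref{eq:stable}. In this case $c$
is even. We sort $[r+2,h]$ and then make the steps $s_{r+1},\dots,s_{c/2-1}$, which move the
unmatched index to $c/2$. The result is again $m_c$, and the claim is proved.

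Let $\bv$ be the word of these steps. By Lemma~\ref{lm:summand},
\begin{equation}\label{eq:K}
 \kk[K]=D_\bv\kk[K_c].
\end{equation}
In particular, $\kk[K]$ is admissible.

Next, $\eta_{m''}-\eta_{m'}\in\wedge^2F_n$, so $\Or_{m''}\subset\Or_{m'}+\wedge^2F_n$. The
groups $P_i$ occurring in $\bz_2\bz_1$ preserve $\wedge^2F_n$, which is contained in $N$.
Hence the image of $\bz_2\bz_1\ast\Or_{m''}$ lies in $N$, and by density so does the image
of $\bz_2\bz_1\ast K$. By Lemma~\ref{lm:summand}, $\kk[N]$ is a direct summand of
$D_{\bz_2}D_{\bz_1}\kk[K]$. For $y\in W_1$, Lemma~\ref{lm:dem}(iv) and (iii) now show that
$\oD_y\kk[N]$ is a direct summand of an iterated extension of complexes
$D_{\bz_2}\oD_x\kk[K]$ with $x\in W_1$.

If $xs_i<x$ for some $i$ with $r<i<n$, then $\oD_x\kk[K]=0$ by \eqref{eq:stable}. Otherwise
$\mathsf N(x)$ consists of roots $\esi_i-\esi_j$ with $i\le r$ and $i<j\le n$. The weight
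\[
 \xi=\sum_{i=1}^r(r+1-i)(\esi_i+\esi_{c-i})
\]
has coordinates $r,r-1,\dots,1,0,\dots,0$ on $[1,h]$. It is therefore positive on
$\mathsf N(x)$ and fixed by the letters of $\bv$. By \eqref{eq:K} and
Theorem~\ref{thm:split}(ii), $\oD_x\kk[K]$ is admissible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for $\GR Cn$}
The $G$-submodule of $\wedge^2E$ generated by $e_1\wedge e_2$ is $\vbt$. Up to sign, the
$v_\gamma$ are the vectors $e_a\wedge e_b$ with $a+b\ne2n+1$, and $h_{\ap_i}=z_i-z_{i+1}$,
where $z_i=e_i\wedge e_{2n+1-i}$. Let $\Psi$ satisfy (S1) and (S2). Let $N$ be the span of
the $v_\gamma$ with $\gamma\in\Psi$ and of the vectors $z_i,z_{i+1}$ with $-\ap_i\in\Psi$.

We check that $N$ is $\tB$-stable. Take one of its basis vectors $e_a\wedge e_b$ and lower
one index by $1$, keeping the indices distinct. This adds a simple root of $G$ to the
$T$-weight. If the old and the new weight are both nonzero, the new vector lies in $N$ by
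(S1). If the new weight is zero, the old one is some $-\ap_i$, and the new vector is $z_i$
or $z_{i+1}$. Finally, let the old vector be $z_i$ or $z_{i+1}$, with $-\ap_i\in\Psi$. Then
the new weight is a short simple root equal or adjacent to $\ap_i$, and it lies in $\Psi$ by
(S1) and (S2).

Propositions~\ref{pr:degen} and \ref{pr:choice} give $H^i(N,\mu)=0$ for $i\ge1$ and all
dominant weights $\mu$ of $G$. Since $B$ acts trivially on $N/N_\Psi$, the same holds for
$N_\Psi$ by Lemma~\ref{lm:codim1}. In view of Subsection~\ref{subs:red}, this completes the
proof. \qed

\section{Further consequences and remarks}\label{sect:misc}

\subsection{}
The characteristic is again arbitrary. Restriction to a Levi subgroup of $Sp_{2n}$ extends
the vanishing theorem of \cite{Ka} from nilpotent subspaces to all $B$-submodules of
$\mathfrak{gl}_n$.

\begin{thm}\label{thm:gl}
Let $B_0$ be a Borel subgroup of $GL_n$, and let $N_0\subset\mathfrak{gl}_n$ be any
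$B_0$-submodule. Then $H^i(GL_n\times_{B_0}N_0,\co(\mu))=0$ for all $i\ge1$ and all dominant
$\mu$.
\end{thm}
\begin{proof}
We may assume that $n\ge2$. Let $P\subset G=Sp_{2n}$ be the stabiliser of $F_n$. Under its
Levi subgroup $GL_n$, we have
$\wedge^2E=\wedge^2F_n\oplus\mathfrak{gl}_n\oplus\wedge^2F_n^*$. The subspace
$N=\wedge^2F_n\oplus N_0$ is $B$-stable, and $B$ acts trivially on $N/(N\cap\vbt)$. By
Theorem~\ref{thm:main} and Lemma~\ref{lm:codim1}, $H^i(N,\mu+k\vp_n)=0$ for $i\ge1$ and
$k\gg0$.

Let $\pi\colon G/B\to G/P$ be the projection, and fix $j\ge0$. Since $\co(\vp_n)$ is ample
on $G/P$, the Leray spectral sequence and Serre's theorems show that
$R^i\pi_*\cl(\mathcal S^j(N^*)(\mu))=0$ for $i\ge1$. The fibre of this homogeneous bundle is
$H^i(GL_n/B_0,\cl(\mathcal S^j(N^*)(\mu)))$. It remains to note that $\mathcal S^j(N_0^*)$
is a direct summand of the $B_0$-module $\mathcal S^j(N^*)$.
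\end{proof}

\subsection{}
Let $V$ be a little adjoint module or the adjoint module of $GL_n$, and let $N\subset V$ be
a $B$-submodule. For $v\in V$, the {\it Hessenberg scheme\/}
$\mathcal H(v,N)=\{gB\mid g^{-1}v\in N\}$ is the fibre of $G\times_BN\to V$ over $v$.

\begin{cor}
If $\mathcal H(v,N)$ has the expected codimension $\dim V/N$ in $G/B$, then
$H^i(\mathcal H(v,N),\co(\mu))=0$ for all $i\ge1$ and $\mu\in\Xp$.
\end{cor}
\begin{proof}
The fibre is cut out in the smooth variety $G\times_BN$ by $\dim V$ functions, and it has
codimension $\dim V$. The Koszul complex is therefore a finite left resolution of
$\co(\mu)|_{\mathcal H(v,N)}$ by direct sums of copies of $\co(\mu)$. These have no higher
cohomology, by Theorems~\ref{thm:main} and \ref{thm:gl}.
\end{proof}

For $GL_n$ and $N\supset\operatorname{Lie}(B)$, this applies to every regular $v$, in
particular to regular nilpotent Hessenberg varieties. The regular semisimple case is treated
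in \cite{BHL}, and a special family of subspaces $N$, with arbitrary regular $v$, in
\cite{GS}.

\subsection{}
We finish with the limits of Theorem~\ref{thm:main}. Let $\operatorname{char}\kk=0$.

The module $\vbt$ cannot be replaced with an arbitrary one. Let $N$ be the $B$-stable
hyperplane in the simple module $V$ with highest weight $2\rho$. The kernel of
$\cl(V^*)\to\cl(N^*)$ is the canonical bundle of $G/B$. Hence $H^{d-1}(N,0)\ne0$, provided
that $d=\dim G/B\ge2$.

As for the weights, the component of degree zero of $H^i(N,\mu)$ is $H^i(G/B,\co(\mu))$.
Combining Theorem~\ref{thm:main} with the Borel-Weil-Bott theorem, we obtain the following:
{\it if $N\subset\vbt$ and $\mu+\rho$ is regular, then $H^i(N,\mu)=0$ for all $i\ge1$ if and
only if $\mu$ is dominant.} For singular $\mu+\rho$ the answer depends on $N$, and we have
not determined it.

\begin{ex}\label{ex:wall}
Let $G=Sp_8$, $\Psi=\Delta^+_s\setminus\Pi_s$, and $\mu=\esi_2+\esi_4$. This weight
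satisfies the conditions of Corollary~\ref{cor:crit}, so $H^i(\vbt^+,\mu)=0$ for $i\ge1$.
Take $\lb=\esi_1+\esi_2$. Then $\mu+\rho=(4,4,2,2)$ and $\lb+\rho=(5,4,2,1)$ have the same
sum of coordinates. Hence only permutations $w$, and only the roots $\esi_1-\esi_4$,
$\esi_1-\esi_3$ and $\esi_2-\esi_4$, can contribute to $\me^\mu_{\lb,\Psi}(q)$. The possible
values of $w(\lb+\rho)$ are $(5,4,2,1)$, $(5,4,1,2)$ and $(4,5,2,1)$. Thus
$\me^\mu_{\lb,\Psi}(q)=q-q-q=-q$, and both non-negativity and vanishing fail for $N_\Psi$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BMP} J.~Blasiak, J.~Morse and A.~Pun, Demazure crystals and the Schur positivity of
Catalan functions, {\it Invent. Math.} {\bf 236} (2024); arXiv:2007.04952.

\bibitem{Bri} M.~Brion, Multiplicity-free subvarieties of flag varieties,
{\it Contemp. Math.} {\bf 331} (2003), 13--23; arXiv:math/0211028.

\bibitem{BK} M.~Brion and S.~Kumar, {\it Frobenius splitting methods in geometry and
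representation theory}, Progr. Math. {\bf 231}, Birkh\"auser, 2005.

\bibitem{Bro} B.~Broer, Line bundles on the cotangent bundle of the flag variety,
{\it Invent. Math.} {\bf 113} (1993), 1--20.

\bibitem{BHL} P.~Brosnan, J.~Hong and D.~Lee, Geometry of regular semisimple Lusztig
varieties, arXiv:2504.15868.

\bibitem{CJW} M.\,B.~Can, M.~Joyce and B.~Wyser, Chains in weak order posets associated to
involutions, {\it J. Combin. Theory Ser. A} {\bf 137} (2016), 207--225.

\bibitem{FKM} E.~Feigin, A.~Khoroshkin and I.~Makedonskyi, Cauchy identities for staircase
matrices, arXiv:2411.03117.

\bibitem{GS} A.~Ghosh and P.~Saha, Line bundles on regular semisimple Hessenberg varieties,
arXiv:2611.32752.

\bibitem{J} J.\,C.~Jantzen, {\it Representations of algebraic groups}, 2nd ed., Amer. Math.
Soc., 2003.

\bibitem{vdK} W.~van der Kallen, Longest weight vectors and excellent filtrations,
{\it Math. Z.} {\bf 201} (1989), 19--31.

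\bibitem{Ka} S.~Kato, A geometric realization of Catalan functions, arXiv:2301.00862.

\bibitem{La} A.~Lascoux, Double crystal graphs, in: {\it Studies in memory of Issai Schur},
Progr. Math. {\bf 210}, Birkh\"auser, 2003, 95--114.

\bibitem{Li} W.-W.~Li, Brylinski-Kostant filtrations and short $q$-analogues of weight
multiplicity, arXiv:2612.41094.

\bibitem{MR} V.\,B.~Mehta and A.~Ramanathan, Frobenius splitting and cohomology vanishing
for Schubert varieties, {\it Ann. of Math.} {\bf 122} (1985), 27--40.

\bibitem{P04} D.\,I.~Panyushev, Short antichains in root systems, semi-Catalan arrangements,
and $B$-stable subspaces, {\it European J. Combin.} {\bf 25} (2004), 93--112.

\bibitem{P} D.\,I.~Panyushev, Generalised Kostka-Foulkes polynomials and cohomology of line
bundles on homogeneous vector bundles, {\it Selecta Math. (N.S.)} {\bf 16} (2010), 315--342.
Statement numbers refer to arXiv:0904.3721.

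\bibitem{RS} R.\,W.~Richardson and T.\,A.~Springer, The Bruhat order on symmetric varieties,
{\it Geom. Dedicata} {\bf 35} (1990), 389--436.

\end{thebibliography}
\end{document}
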